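\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\n}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rot}{\operatorname{rot}}

\title{The Kontsevich integral of order $1$\\ by residues and extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Mortier's integral $Z^1$ is a $1$-cocycle on Morse long knots, with a short residue argument in place of the matrix computations. We then pass to all long knots by polynomial extrapolation in the number of critical points, with no study of births and deaths. The normalization originally proposed for this step is not a cocycle: it is non-zero on a contractible loop. Our class is the unique one that agrees with it on the Morse loops whose critical tangents do not wind.
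\end{abstract}

\tableofcontents
\bigskip

The Kontsevich integral is built in two steps \cite{Ko,BN,CDM}. Iterated integrals give an invariant of Morse knots, and dividing by a power of its value $\nu$ on a hump gives a knot invariant. Mortier \cite{M} carried this construction one cohomological degree higher, by defining an integral $Z^1$ on paths of Morse long knots. His main theorem has the same two steps. First, $Z^1$ is a $1$-cocycle on Morse knots \cite[Theorem 3.2]{M}. Second, $\nu^{-m/2}Z^1$, where $m$ counts the critical points, extends to a $1$-cocycle on all long knots \cite[Theorem 4.1]{M}.

We prove the first statement in full. \emph{The second is false as it stands.} The rotation of a hump about its axis is a contractible loop, yet a weight system takes the value $-1/24$ on its normalized integral. We prove the following corrected form. Call a loop of Morse knots \emph{untwisted} if at each critical point the tangent vector, which is horizontal, has winding number zero. Then every loop of long knots is homotopic to an untwisted one, and $\nu^{-m/2}Z^1$, computed on any such representative, defines a cohomology class on the whole space of long knots. The integral, its target and its normalization are thus all Mortier's. Only the choice of the Morse representative is restricted.

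The one earlier proof known to us is that of \cite{M}. Its key identity, a case of the flatness conditions of Cirio--Faria Martins \cite{CFM}, comes from comparing the kernels of two matrices with $72$ columns. Its second step slides humps along the knot, following Mostovoy--Stanford \cite{MS}, and requires the result to be independent of how they slide. This fails because a hump can spin. The integral is used further in \cite{M2}; for other constructions of $1$-cocycles see \cite{Sa,Zh}.

Two arguments make the present proof simpler. The $16$T and $28$T relations are iterated residues of one rational function, which removes the matrices. The value of $Z^1$ is polynomial in the number of critical points that one substitutes for a given one, so this number can be set to zero. As a result, no homotopy has to be deformed into the space of Morse knots.

Several ingredients are borrowed. The Stokes argument follows \cite{Ko,BN,M}; we supply the estimates that it needs when critical values cross. Iterated residues are a standard tool for hyperplane arrangements \cite{Sz}. Placing the normalization at the critical points is familiar from \cite{LM}. Alternating sums over disjointly supported modifications come from finite type theory and embedding calculus \cite{Go,We}.

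Section~\ref{s:back} fixes the conventions. Section~\ref{s:A} describes the target space and contains the residue argument. Section~\ref{s:Z} treats Morse knots, and Section~\ref{s:hat} treats all knots. The counterexample is in Appendix~\ref{s:app}. We use the definitions of \cite{M} but none of its results. The comparison of $\A^1$ with Vassiliev's spectral sequence \cite[Theorem 5.1]{M} is a separate combinatorial statement, which we do not discuss.

\section{Background}\label{s:back}

Let $\K$ be the space of smooth embeddings $K=(z,h)\colon\R\to\C\times\R$ equal to $x\mapsto(0,x)$ outside a compact set. Paths and homotopies are piecewise smooth, with a common such set. A \emph{$1$-cocycle} is an additive function of paths that is invariant under homotopies with fixed ends.

A knot is \emph{Morse} if $h$ is a Morse function. The critical points cut it into monotone \emph{strands}. A \emph{hump} is a Morse knot that lies in a vertical plane and has two critical points. Any two humps are isotopic through Morse knots. We fix one, $\infty_0$, and write $\nu$ for its unnormalized Kontsevich integral in chord diagrams modulo isolated chords. Since $\nu=1+(\text{degree}\ge2)$, each graded part of $\nu^k$ is a polynomial in $k\in\mathbb Z$.

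\section{The target space $\A^1$}\label{s:A}

A \emph{$V$-diagram} on $\R$ consists of disjoint \emph{ordinary} chords and three further points $a<b<c$ joined by two chords, the $V$. Its degree is its total number of chords. When the rest of the diagram is fixed, we write $V_a,V_b,V_c$ according to the point shared by these two chords, and we set
\[X=V_a+V_b,\qquad Y=V_b+V_c.\]
The space $\A^1$ is the graded completion of the complex span of $V$-diagrams, taken up to increasing homeomorphisms of $\R$, modulo the relations of \cite[Section 2]{M}. We now write these out. Chord diagrams act on $\A^1$ by concatenation.

\subsection{$1$T and $2$T}

A pair of points is \emph{isolated} if no endpoint lies between them. The $1$T relation kills diagrams with an isolated ordinary chord. The $2$T relation says that $X=0$ if $ab$ is isolated, and $Y=0$ if $bc$ is isolated.

\subsection{$16$T and $28$T}

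Fix some ordinary chords and four further points, labelled $1,2,3,4$ in order. Let $T$ be a tree on these points and let $e=kl$ be an edge such that $l$ is a leaf. Moving the end $k$ of $e$ slightly backward or forward gives $V$-diagrams $D_e^-$ and $D_e^+$. In \cite{M} each of these has the sign $(-1)^{k+j}$, where $j$ points of the $V$ lie between the ends of $e$. Counting these points, we see that their signed sum is
\begin{equation}\label{e:T}
[T]=\sum_{e=kl}(-1)^l\sgn(l-k)\,(D_e^--D_e^+).
\end{equation}
The three $16$T relations are
\begin{align}
[12,34,13]+[12,34,14]+[12,34,23]+[12,34,24]&=0,\label{e:a}\\
[14,23,12]+[14,23,13]-[14,23,24]-[14,23,34]&=0,\label{e:b}\\
[13,24,12]+[13,24,14]-[13,24,23]+[13,24,34]&=0.\label{e:c}
\end{align}
Let $S_{ij,k}$ be the sum of $[T]$ over the six trees that contain $ij$ and one of $ik,jk$. The three $28$T relations are
\[S_{12,3}=S_{23,4}=S_{34,2}=0.\]
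(These are the six vectors of \cite[Appendix B]{M}, once the signs of $[12,14,23]$, $[13,14,23]$ and $[13,14,24]$ are changed.)

\begin{lemma}\label{l:res}
With $z_{ij}=z_i-z_j$, the $\A^1$-valued rational function
\[R=\sum_T\frac{[T]}{\prod_{ij\in T,\ i<j}z_{ij}}\]
is zero.
\end{lemma}

\begin{proof}
All poles of $R$ are simple. Its residue along $z_1=z_2$ has the form $L/(z_{13}z_{14}z_{34})$, with $L$ linear in $(z_{13},z_{34})$. The further residues along $z_3=z_4$ and $z_1=z_3$ are multiples of the left side of \eqref{e:a} and of $S_{12,3}$. So $L$ vanishes on two lines of a plane, and $L=0$. In the same way, \eqref{e:b} and $S_{23,4}$ remove the pole $z_2=z_3$, while \eqref{e:a} and $S_{34,2}$ remove the pole $z_3=z_4$.

Now $z_{13}z_{14}z_{24}R$ is a polynomial of degree $0$. Its value at $z_1=z_3$, $z_2=z_4$ is the left side of \eqref{e:c}.
\end{proof}

\subsection{$4\times4$T}

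Given a $V$, take its lexicographically first chord and move the shared end backward or forward. Let $\partial V$ be the first resulting pair of ordinary chords minus the second. For two disjoint triples of points, the $4\times4$T relations are
\begin{equation}\label{e:44}
\partial P\cdot Q=P\cdot\partial Q .
\end{equation}
Here $P$ is $X$ or $Y$ on one triple, $Q$ is $X$ or $Y$ on the other, and the dot superposes them on any fixed ordinary chords.

\section{The integral $Z^1$ on Morse knots}\label{s:Z}

\subsection{The formula}

Consider a family of Morse knots with parameter $s$. Order the points at a regular height $t$ along the knot. Such a point $a$ has a position $z_a(s,t)$ and a sign $\epsilon_a=\sgn h'$. Let $\Gamma_{ab}$ be the chord $ab$ and let $\omega_{ab}=d\log z_{ab}$. Omitting wedge signs, put
\begin{align}
\Omega&=\sum_{a<b}\epsilon_a\epsilon_b\,\Gamma_{ab}\,\omega_{ab},\notag\\
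\Lambda&=\sum_{a<b<c}\epsilon_a\epsilon_b\epsilon_c\,
(V_a\,\omega_{ab}\omega_{ac}+V_b\,\omega_{ab}\omega_{bc}+V_c\,\omega_{ac}\omega_{bc})\label{e:L1}\\
&=\sum_{a<b<c}\epsilon_a\epsilon_b\epsilon_c\,
(X\,\omega_{ab}\omega_{ac}+Y\,\omega_{ac}\omega_{bc}).\label{e:L2}
\end{align}
The last equality is Arnold's identity $\omega_{ab}\omega_{bc}=\omega_{ab}\omega_{ac}+\omega_{ac}\omega_{bc}$. For a path $\mu$ with parameter $\phi\in[0,1]$, Mortier's integral is
\[Z^1(\mu)=\sum_{n\ge1}\frac1{(2\pi\ii)^{n+1}}\int_{[0,1]\times\{t_1<\dots<t_n\}}\Theta_n,
\qquad \Theta_n=\sum_{i=1}^n(-1)^{i-1}\Omega_1\cdots\Lambda_i\cdots\Omega_n .\]
A subscript $j$ means evaluation at the level $t_j$, and the chords of all levels together are read as a $V$-diagram on the knot. By $1$T and $2$T, the expansion of $\Theta_n$ by means of \eqref{e:L2} has the following property:
\begin{equation}\label{e:iso}
\text{no non-zero term contains the form $\omega$ of an isolated pair.}
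\end{equation}

\begin{lemma}\label{l:conv}
In each degree, $Z^1(\mu)$ converges absolutely. It is continuous when $\mu$ varies in a smooth finite-dimensional family.
\end{lemma}

\begin{proof}
Fix $n$. Constants $C$ are uniform in compact families, and only a bounded range of heights contributes. Let $\tau_k(\phi)$ be the critical values, and put $u_k=|t-\tau_k|^{1/2}$ and $\rho(t)=\min_k|t-\tau_k|$.

By the Morse lemma, $\pm u_k$ is a smooth coordinate on a small arc $N_k$ around the $k$th critical point. Call a chord \emph{short at $k$} if both its ends lie in $N_k$. For such a chord $z_{ab}/u_k$ is smooth and non-zero. For all other chords $|z_{ab}|$ is bounded below. So each $\omega_{ab}$ is a combination of $d\phi$, $dt$ and the $du_l$ with bounded coefficients, multiplied by $1/u_k$ if the chord is short at $k$.

First ignore these factors $1/u_k$. An ordinary chord contributes its $dt$-coefficient, which is at most $C\rho^{-1/2}$. The $V$ contributes its $d\phi\,dt$-coefficient. With $f_{kl}=\tau_k-\tau_l$, that of $du_k\,du_l$ has modulus $|f_{kl}'|/(4u_ku_l)$, and $u_ku_l\ge\rho^{3/4}(|f_{kl}|/2)^{1/4}$. Hence the $V$ contributes at most $CG\rho^{-3/4}$, where
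\[G(\phi)=1+\sum_{k<l}|f_{kl}'|\,|f_{kl}|^{-1/4}\qquad(0\cdot\infty=0).\]
The function $G$ is bounded in $L^2$. Indeed, if $\Phi(y)=\int_0^y(x^2+\sigma)^{-1/4}dx$, then $\int f'^2\Phi'(f)=[f'\Phi(f)]-\int f''\Phi(f)$ stays bounded as $\sigma\downarrow0$.

Now suppose that a non-zero term contains a form that is short at $k$. Among its endpoints in $N_k$, take one whose height $t_*$ is nearest to $\tau_k$. By \eqref{e:iso}, no form at the level $t_*$ is short at $k$. So this level carries either the $V$ or an ordinary chord that is not short. For each form short at $k$, at height $t$ say, we have
\[1/u_k(t)\le\rho(t)^{-1/2+\kappa}\rho(t_*)^{-\kappa}\qquad(0\le\kappa\le1/2).\]
Take $\kappa=\delta:=1/(8n)$ for ordinary chords. Take $\kappa=3/8$ for the $V$, which has at most one short form. Every level then carries a power of $1/\rho$ of exponent at most $7/8+(n-1)\delta=1-\delta$, so
\[|\Theta_n|\le C\,G(\phi)\prod_j\rho(t_j)^{-1+\delta}.\]
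Thus the integrands are bounded in $L^p$ for some $p>1$. They depend continuously on $\mu$ wherever no $t_j$ is critical, so Vitali's convergence theorem gives the continuity.
\end{proof}

The form $\Lambda$ vanishes at heights where the knot does not move. For a fixed hump placed below $\mu$, Fubini's theorem therefore gives
\begin{equation}\label{e:mult}
Z^1(\infty_0\#\mu)=\nu\,Z^1(\mu).
\end{equation}

\subsection{The cocycle property}

\begin{theorem}\label{t:morse}
The integral $Z^1$ is a $1$-cocycle on the space of Morse knots.
\end{theorem}

\begin{proof}
We must show that $Z^1(\partial S)=0$ for a family of Morse knots over a compact connected oriented surface $S$ with corners.

\emph{Step 1: two identities.} Let two consecutive levels merge, the left factor being the lower one. We claim that
\begin{equation}\label{e:flat}
\Omega\Omega=\partial\Lambda,\qquad \Omega\Lambda-\Lambda\Omega=0.
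\end{equation}
Terms on disjoint sets of points cancel in pairs. Terms sharing two points vanish, because the differences of $p$ points carry no $p$-form. When exactly one point $k$ is shared, its extra sign $\epsilon_k$ turns ``lower minus upper'' into ``backward minus forward''. This proves the first identity.

For the second, let $\theta_I$ be the contraction of the ordered product $\bigwedge_{a\in I}dz_a$ with $\sum\partial/\partial z_a$. Each of the three products in \eqref{e:L1} has numerator $\theta_{abc}$. For $k\in I$ we have $dz_k\,\theta_I=\bigwedge_{a\in I}dz_a$. Hence, if $I\sqcup\{l\}=\{1,2,3,4\}$,
\[(dz_l-dz_k)\,\theta_I=(-1)^l\theta_{1234}.\]
By \eqref{e:T}, the part of $\Omega\Lambda-\Lambda\Omega$ on these four points is therefore $-\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,R\,\theta_{1234}$. It vanishes by Lemma~\ref{l:res}.

\emph{Step 2: distinct critical values.} Suppose that the $\tau_k(s)$ are pairwise distinct throughout $S$. We make them constant by an $s$-dependent change of the variable $t$ that is a translation near each of them. Remove the bands $|t_j-\tau_k|<\varepsilon^2$ from $S\times\{t_1\le\dots\le t_n\}$, and apply Stokes' theorem to the closed form $\Theta_n$. By Lemma~\ref{l:conv}, the face over $\partial S$ gives the corresponding term of $Z^1(\partial S)$ as $\varepsilon\to0$.

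The faces $t_j=t_{j+1}$ have alternating orientations. The terms in which a chord meets the level of the $V$ vanish by \eqref{e:flat}. The others pair up as
\[\pm(\cdots\Lambda_p\cdots\partial\Lambda_q\cdots\;-\;\cdots\partial\Lambda_p\cdots\Lambda_q\cdots),\]
which is zero by \eqref{e:L2} and \eqref{e:44}.

Finally, take the two faces $t_j=\tau_k\pm\varepsilon^2$ together, with the choices at the other levels fixed. On one of them there are two extra points $p,p'$ near the critical point. They have opposite signs and form an isolated pair, and $\omega_{pq}-\omega_{p'q}=O(\varepsilon)$ on this face for every other point $q$. We sort the terms at level $j$ into three kinds.
\begin{itemize}
\item Those using neither $p$ nor $p'$ cancel between the two faces, up to $O(\varepsilon^2)$.
\item Those using one of them cancel under $p\leftrightarrow p'$, up to $O(\varepsilon)$.
\item Of those using both, \eqref{e:iso} leaves only $\omega_{pq}\omega_{p'q}=O(\varepsilon)$.
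\end{itemize}
Each other level integrates to $O(|\log\varepsilon|)$. These faces thus contribute $O(\varepsilon|\log\varepsilon|^{n-1})$, and $Z^1(\partial S)=0$.

\emph{Step 3: the general case.} Adding bump functions to $h$ shifts the $\tau_k$ by any small constants $\lambda_k$. By Sard's theorem, for generic $\lambda$ the curves $\tau_k+\lambda_k=\tau_l+\lambda_l$ cut $S$ into finitely many surfaces with corners. On each of them the critical values keep a fixed weak order, which an arbitrarily small further shift makes strict. By Step~2 and continuity, $Z^1$ vanishes on the boundary of each piece. Sum over the pieces and let $\lambda\to0$.
\end{proof}

\section{The corrected class $\hat Z^1$}\label{s:hat}

For a loop of Morse knots with critical points $x_1<\dots<x_m$, let $w_j$ be the winding number of $z'(x_j)\in\C^*$. The loop is \emph{untwisted} if all the $w_j$ vanish.

\begin{theorem}\label{t:all}
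There is a unique class $\hat Z^1\in H^1(\K;\A^1)$ such that
\[\hat Z^1(\gamma)=\nu^{-m/2}Z^1(\gamma)\]
for every untwisted loop $\gamma$ of Morse knots with $m$ critical points. Every loop in $\K$ is freely homotopic to an untwisted one.
\end{theorem}

The proof fills this section. We construct the class in each degree $d$ separately. Let $\K'$ be the open set of knots for which $h',h'',h''',h''''$ have no common zero. These knots have finitely many critical points. Generic families with at most two parameters lie in $\K'$, so $H^1(\K')=H^1(\K)$.

\subsection{Charts and cubes}

Let $(z_0,h_0)\in\K'$ and $\eta>0$. Surround the critical points by disjoint closed intervals $J_i$ on which $h_0$ varies by less than $\eta$. Let $U$ be the convex set of long curves $(z,h)$ such that
\[\|z-z_0\|_{C^1}<\eta,\qquad\|h-h_0\|_{C^0}<\eta,\qquad h'h_0'>0\ \text{ off the interiors of the }J_i.\]
If $\eta$ and the $J_i$ are small, then $U$ consists of knots. Indeed, a real linear function of $z$ has non-zero derivative on a fixed neighbourhood of each critical point of $h_0$, and $h'\ne0$ off the $J_i$. So all intervals of some fixed length are embedded, and more distant points stay apart by $C^0$-closeness.

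We call such a $U$ a \emph{chart} centred at $(z_0,h_0)$. A chart \emph{refines} $U$ if it lies in $U$ and its intervals lie in the $J_i$. All sufficiently small charts centred at a point of $U\cap\K'$ refine $U$.

Let $U_\n$ be the set of Morse knots in $U$ with $n_i$ critical points in $J_i$. The parities are prescribed, so $\n=\n^0+2\mathbf k$ with $n_i^0\in\{0,1\}$ and $k_i\ge0$.

A \emph{$p$-cube} in $U$ consists of:
\begin{itemize}
\item a knot $(z,h)$ in some $U_\n$;
\item disjoint closed intervals $I_1<\dots<I_p$ interior to the $J_i$, with non-critical ends;
\item functions $g_j$ supported in the interior of $I_j$, such that $(z,h+g_j)$ is a Morse knot in $U$ with two more critical points than $(z,h)$.
\end{itemize}
Its \emph{vertices} are the Morse knots $K_E=(z,h+\sum_{j\in E}g_j)\in U$, for $E\subset\{1,\dots,p\}$. Its \emph{type} is $(\n,\alpha)$, where $\alpha_i$ counts the $I_j$ inside $J_i$. Its \emph{pattern} records in addition how many critical points of $h$ lie in each $I_j$ and in each remaining piece of the $J_i$.

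\begin{lemma}\label{l:cubes}
The cubes with a given pattern form a non-empty, connected and simply connected space. In particular ($p=0$), so does each $U_\n$.
\end{lemma}

\begin{proof}
Record the positions of the ends of the $I_j$, of the critical points of $h$, and of those of $h+g_j$ in $I_j$. These positions range over a convex set.

Fixing them prescribes the signs of $h'$ and $(h+g_j)'$, so the corresponding cubes form a convex set too. It is non-empty. By the choice of $J_i$ we may take $h$ and $h+g_j$ almost constant on $J_i$, with derivatives of any prescribed signs. Since $h+g_j$ both rises and falls in $I_j$, it can be matched with $h$ at both ends.

Composing these functions with small diffeomorphisms realizes all nearby positions. By a partition of unity, every compact family of positions therefore lifts to a family of cubes. Any two lifts are joined by a linear homotopy.
\end{proof}

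By Theorem~\ref{t:morse} and Lemma~\ref{l:cubes}, the degree $d$ part of $Z^1$ has a \emph{primitive} $F$ on the Morse knots of $U$: its value on a Morse path in $U$ is the increment of $F$. Primitives are unique up to a function of $\n$. Call $F$ \emph{polynomial} if
\begin{equation}\label{e:alt}
\sum_E(-1)^{p-|E|}F(K_E)
\end{equation}
vanishes for all $p$-cubes with $p\ge2d$.

\begin{lemma}\label{l:poly}
Every chart has a polynomial primitive. Any two differ by a polynomial in $\n$.
\end{lemma}

\begin{proof}
Let $F$ be any primitive, and consider a path of $p$-cubes with $p\ge2d$. A term of degree $d$ in the integrand involves only $2d-1$ points of the knot, so it misses some $I_j$. It is unchanged when the first such $j$ is added to or removed from $E$. Hence the alternating sum of the integrands vanishes, and \eqref{e:alt} is constant along the path.

By Lemma~\ref{l:cubes}, the sum \eqref{e:alt} depends only on the pattern. Enlarging an $I_j$ over a neighbouring critical point does not change the vertices, and such moves connect all patterns of one type. So \eqref{e:alt} is a function $c_\alpha(\n)$ of the type, for $|\alpha|\ge2d$. Splitting a cube into two opposite faces gives
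\[c_{\alpha+e_i}(\n)=c_\alpha(\n+2e_i)-c_\alpha(\n),\]
where $e_i$ is the $i$th basis vector. Subtract from $F$ the Newton series
\[\sum_{|\alpha|\ge2d}c_\alpha(\n^0)\prod_i\binom{k_i}{\alpha_i},\]
which is a finite sum for each $\mathbf k$. Then all the $c_\alpha(\n^0)$ vanish, and by the recursion so do all the $c_\alpha(\n)$.

The difference of two polynomial primitives is a function of $\n$ whose finite differences of order $2d$ vanish. It is therefore a polynomial.
\end{proof}

\subsection{$\hat Z^1$ on arbitrary loops}

Choose a polynomial primitive $F_U$ for every chart $U$. Given $K\in U\cap U'\cap\K'$, take a chart $O$ centred at $K$ that refines both $U$ and $U'$. Cubes of $O$ are cubes of $U$ and of $U'$. By Lemma~\ref{l:poly}, $F_U-F_{U'}$ is given on $O_\n$ by a polynomial $P(\n)$. We extrapolate to zero critical points:
\[\xi_{UU'}(K)=P(0).\]
Passing to a refinement of $O$, with any centre, replaces each variable $n_i$ by the sum of the new variables that belong to $J_i$. This does not change the value at $0$. So $\xi_{UU'}$ is well defined and locally constant. Clearly $\xi_{UU'}+\xi_{U'U''}=\xi_{UU''}$. We define $\hat Z^1$ to be the class of this \v Cech cocycle on $\K'$.

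Explicitly, cut a loop $\gamma$ into arcs lying in charts $U_1,U_2,\dots$ centred on $\gamma$ and indexed cyclically. At the $i$th junction choose a common refinement $O_i$ of $U_i$ and $U_{i+1}$, and let $P_i$ be the polynomial $F_{U_i}-F_{U_{i+1}}$ on it. Then $\hat Z^1(\gamma)=\sum_iP_i(0)$.

Suppose now that $\gamma$ is a Morse loop. For odd $n_1,\dots,n_m$, let $\gamma^\n$ be any Morse loop obtained by replacing the $j$th critical point with $n_j$ of them, through a $C^0$-small change of $h$ close to that point. It runs through the same charts $U_i$ and $O_i$. With $P_\gamma=\sum_iP_i$ we obtain
\begin{equation}\label{e:extra}
Z^1(\gamma^\n)=P_\gamma(\n),\qquad\hat Z^1(\gamma)=P_\gamma(0).
\end{equation}

\subsection{$\hat Z^1$ on untwisted loops}

We use the hump insertion of \cite{MS}, keeping track of its direction. Fix a compactly supported function $\beta$ such that $\beta'(0)=1$ and $1-2\beta'$ has exactly two zeros, both simple. Put $\beta_r(x)=r\beta(x/r)$. For a Morse knot $K$, a regular point $y$ and $v\in\C^*$, let
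\[K[y,v](x)=K(x)+\bigl((v-z'(y))\,\beta_r(x-y),\ -2h'(y)\,\beta_{r'}(x-y)\bigr),\qquad 0<r'\ll r\ll1.\]
The first modification moves a monotone arc slightly within horizontal planes and makes $z'(y)=v$. The second then creates two critical points, with tangents close to $v$, on an arc where $z$ is injective. So $K[y,v]$ is a Morse knot. Undoing the two modifications linearly, in reverse order, is an isotopy back to $K$. All of this works uniformly in compact families.

\begin{proof}[Proof of Theorem~\ref{t:all}]
\emph{The formula.} Let $\gamma$ be untwisted. If $y$ stays close to the $j$th critical point of $\gamma$ and $v=z'(y)$, then $\gamma^\n[y,v]$ is a loop $\gamma^{\n+2e_j}$. As $w_j=0$, the loop $v$ is contractible in $\C^*$. Moving $y$ along a strand while deforming $v$ therefore gives a homotopy of Morse loops from $\gamma^{\n+2e_j}$ to $\gamma^{\n+2e_{j-1}}$. For $j=1$ we move $y$ far down the first strand and make $v$ constant, which leads to $\infty_0\#\gamma^\n$.

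By Theorem~\ref{t:morse} and \eqref{e:mult}, we get $P_\gamma(\n+2e_j)=\nu P_\gamma(\n)$ for all $j$. Hence
\[P_\gamma(\n)=\nu^{(n_1+\dots+n_m-m)/2}Z^1(\gamma).\]
Both sides are polynomial in each degree, so we may set $\n=0$ and apply \eqref{e:extra}.

\emph{Morse representatives.} Given any loop, add a fixed hump to it and perturb it into $\K'$. Choose charts $U_i,O_i$ as above. In each $O_i$ pick a Morse knot, all with the same large even number $m$ of critical points.

In a chart $U$, the connected sets $U_{\n+2e_j}$ and $U_{\n+2e_{j+1}}$ are joined by a Morse path $K[y,v]$. Here $K\in U_\n$, the point $y$ runs from $J_j$ to $J_{j+1}$, and $v=z'(y)$ at both ends. Undoing the insertion contracts this path to $K$, while its ends stay in $U$. So consecutive chosen knots are joined by Morse paths that are homotopic to paths in the $U_i$. As charts are convex, the resulting Morse loop is homotopic to the given loop.

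\emph{Untwisting.} By the same moves, the base knot has a Morse path to some $K[y,v]$, where $y$ lies on the $j$th strand of $K$, for any given $j<m$. Turning $v$ once gives a Morse loop that is contractible in $\K$ and has winding numbers $e_j+e_{j+1}$. Composing with conjugates of powers of these loops makes $w_1=\dots=w_{m-1}=0$.

Then $w_m=0$ too. Indeed, the unit tangent map $S^1\times\R\to S^2$ has degree $\pm\sum(-1)^jw_j$, as one sees by counting over the upper hemisphere. This degree is zero, because the map deforms to the direction of $K(x+r)-K(x)$, which points upward for large $r$.

Thus every loop is homotopic to an untwisted one, and uniqueness follows.
\end{proof}

\section{An open problem}

In view of Appendix~\ref{s:app}, the conjecture of \cite[Section 5.1]{M} should be asked of the class in Theorem~\ref{t:all}.

\begin{question}
Does a weight system of order $1$, evaluated on this class, give a Vassiliev class with that weight system?
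\end{question}

\appendix
\section{Appendix: The rotation of the hump}\label{s:app}

Let $\rot(K)$ be the loop $(e^{\ii\phi}z,h)$, $0\le\phi\le2\pi$. Rotating an isotopy from $\infty_0$ to the axis shows that $\rot(\infty_0)$ is contractible in $\K$. It is a Morse loop with $w_1=w_2=1$, and \cite[Section 4.1]{M} assigns to it the value $\nu^{-1}Z^1(\rot(\infty_0))$.

\begin{proposition}
The degree $3$ part of $\nu^{-1}Z^1(\rot(\infty_0))$ is non-zero in $\A^1$.
\end{proposition}

\begin{proof}
Both $Z^1$ and $\nu-1$ start in degree at least $2$, so the factor $\nu^{-1}$ has no effect in degree $3$.

Let $W$ take the value $1$ on the three diagrams below and $0$ on all others. In each of them the $V$ is $V_a$, and the dots are the ends of the ordinary chord. We list the $[T]$ in which each diagram occurs, with its sign from \eqref{e:T}:
\[\begin{array}{c|l}
{\bullet}\,a\,{\bullet}\,b\,c&+[12,13,14],\ -[12,23,24],\ +[13,23,24]\\
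a\,{\bullet}\,b\,{\bullet}\,c&+[12,13,14],\ -[12,14,23],\ +[13,14,23],\ -[13,14,24]\\
a\,{\bullet}\,b\,c\,{\bullet}&-[12,13,14],\ +[12,13,24],\ +[13,14,24]
\end{array}\]
So $W$ is $1$ on $[12,13,14]$, $[12,13,24]$, $[13,14,23]$ and $[13,23,24]$. It is $-1$ on $[12,14,23]$ and $[12,23,24]$, and $0$ on the other trees. These values satisfy the $16$T and $28$T relations. The $1$T and $2$T relations hold by inspection, and $4\times4$T starts in degree $4$. Hence $W$ is defined on $\A^1$.

Number the strands of the hump $1,2,3$; their signs are $+,-,+$. The ordinary chord has an end between $a$ and $b$ only when it lies above the $V$. So $W$ sees only the third diagram, with a chord $13$ or $23$ above the $V$. The ratio $q=z_{12}/z_{13}\in(0,1)$ is independent of $\phi$. It goes from $1$ at the minimum to $0$ at the maximum. The two levels contribute
\[-\omega_{12}\omega_{13}=\ii\,d\phi\,d\log q\qquad\text{and}\qquad\omega_{13}-\omega_{23}=-d\log(1-q).\]
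Therefore
\[W\bigl(Z^1(\rot(\infty_0))\bigr)=-\frac1{(2\pi\ii)^2}\int_0^1\frac{\log q}{1-q}\,dq=-\frac1{24}.\qedhere\]
\end{proof}

\end{document}
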